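# Least-power flat-band solitons in continuous superhoneycomb lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons near a nearly flat band of a continuous lattice have so far been described by a formal Wannier expansion, which leaves their profile, their power and their excitation threshold undetermined. We give a rigorous theory for the continuous superhoneycomb lattice with well-separated waveguides, for both signs of the Kerr nonlinearity. In an exponentially wide range of detunings, the soliton of least power is unique up to symmetry and is a six-site ring. Its power is asymptotically $6|\delta b|/\chi_0$, where $\delta b$ is the detuning and $\chi_0$ is the form factor of one waveguide. It is spectrally stable when the gap is wide enough. The power threshold, taken over all solitons in the gap, is comparable to the band width, whose asymptotics we compute. Multi-peak and vortex solitons also exist, and no family with a limiting profile approaches a Wannier function. The main tool is a sharp bound on the form factor of flat-band states.

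## 1 Introduction

A flat band suppresses diffraction, so a weak nonlinearity suffices to trap light. This is best understood in discrete models. On the kagome lattice, the flat band contains compact states on hexagons [1]. Vicencio and Johansson [2] observed that these continue to exact thresholdless solitons, and identified them numerically as the ground states at low power. Shi, Parker, Kevrekidis and Weinstein [3] established a sharp criterion for their orbital stability. That criterion is local: it does not compare the hexagon with distant states.

Continuous lattices have only nearly flat bands. General theory gives gap solitons [4] and their behavior at dispersive band edges [5]. Shen, Zhang, Kartashov, Li and Konotop [6] computed soliton families near the flat band of a continuous superhoneycomb lattice and found very small thresholds. Adapting a one-dimensional expansion [7], they conjectured that these solitons are well approximated by Wannier functions. This led to the relation $P\chi_s\approx\alpha|\delta b|$ between power, form factor and detuning, with a fitted $\alpha=1.11$ and with $\chi_s$ taken from the numerical solution. The Wannier description has since been used for other two-dimensional systems [8, 9].

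Here we determine the least power, the corresponding profile and the order of the threshold for the model of [6], in the limit of large waveguide spacing. The problem requires a global comparison of all flat-band states, and a linear reduction accurate to the third order in the nearest-neighbor coupling. It also requires control of the point where the flat band touches a dispersive one.

## 2 The nearly flat band of the superhoneycomb lattice

The beam envelope obeys

$$i\partial_z\Psi=H\Psi-\sigma|\Psi|^2\Psi,\qquad H=-\tfrac12\nabla^2-\sum_j p_jV(\mathbf r-\mathbf r_j),\tag{1}$$

where $V=e^{-|\mathbf r|^4/w^4}$ and $\sigma=\pm1$. The sites $\mathbf r_j$ are the vertices $\mathcal V$ and the edge midpoints $\mathcal E$ of a honeycomb with edge length $2d$.

Fix $p,w>0$. Let $\phi>0$ be the normalized fundamental mode of one waveguide, so that $(\frac12\nabla^2+pV)\phi=b_0\phi$ with $b_0=\kappa^2/2$. Put $\phi_j=\phi(\cdot-\mathbf r_j)$ and

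$$\chi_0=\int\phi^4,\qquad T(|\mathbf x|)=\int pV\phi\,\phi(\cdot-\mathbf x),\qquad t=T(d),\quad \tau=T(3d).$$

Since $\phi=\pi^{-1}K_0(\kappa|\cdot|)*(pV\phi)$, the coupling $T(x)$ is asymptotic to a positive multiple of $x^{-1/2}e^{-\kappa x}$.

As in [6], a gap is opened by detuning the vertex waveguides. For fixed $\mu>0$ we take

$$p_j=p\ \text{ on }\mathcal E,\qquad p_j=p+\sigma\mu t\Big/\!\int V\phi^2\ \text{ on }\mathcal V,$$

and let $d\to\infty$. Constants $c,C>0$ do not depend on $d$ or on the detuning.

Define $D:\ell^2(\mathcal E)\to\ell^2(\mathcal V)$ by summing over the three sites adjacent to a vertex. Let $\Pi$ be the orthogonal projector onto $\ker D$, extended by zero on $\mathcal V$. The midpoints of a hexagon lie at $\pm\mathbf a_1,\pm\mathbf a_2,\pm\mathbf a_3$ from its center, where $\sum\mathbf a_j=0$. A *hexagon state* $h\in\ker D$ has alternating values $\pm1$ on these six sites and vanishes elsewhere.

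We Fourier transform each sublattice using the actual site positions, and write

$$k_j=\mathbf k\cdot\mathbf a_j,\qquad s=(\sin k_1,\sin k_2,\sin k_3).$$

The symbol of $D^*D$ has entries $2$ on the diagonal and $2\cos(k_i+k_j)$ off it. Its eigenvalues are $0$ and $3\pm\sqrt{9-4|s|^2}$, and

$$\Pi(\mathbf k)=ss^{T}/|s|^2,\qquad D^*D(\mathbf k)\ge\tfrac23|s|^2(1-\Pi(\mathbf k)).\tag{2}$$

Number the bands $b_\nu(\mathbf k)$ of $-H$ from the top. The nearly flat band is $b_3$. Let $\Delta$ be its width, and let $b_{\rm co}$ be its maximum for $\sigma=1$ and its minimum for $\sigma=-1$. A *soliton* is a solution $\Psi=\psi e^{ibz}$ with $0\ne\psi\in H^2$, that is,

$$(L+\delta)\psi=|\psi|^2\psi,\qquad L=\sigma(H+b_{\rm co}),\quad \delta=\sigma(b-b_{\rm co}).\tag{3}$$

Its power is $P=\|\psi\|_2^2$ and its form factor is $\chi_s=\|\psi\|_4^4/P^2$.

**Proposition 1.** *As $d\to\infty$:*

*(i) There is a real isometry $U$ from $\ell^2(\mathcal V\cup\mathcal E)$ onto the subspace of the first five bands. It commutes with the lattice symmetries, and $\|Uu-\sum u_j\phi_j\|_{H^2}=o(1)\|u\|$. The other bands stay a fixed distance below $b_0$.*

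*(ii) In operator norm,*

$$t^{-1}U^*LU\to-\begin{pmatrix}\mu&\sigma D\\ \sigma D^*&0\end{pmatrix}.$$

*The limit has kernel $\ker D$ and spectrum $[-\mu-W,-\mu]\cup[0,W]$, where $W=\sqrt{\mu^2/4+6}-\mu/2$. The gap adjacent to the flat band is thus $0<\delta<(\mu+o(1))t$.*

*(iii) Uniformly in the Brillouin zone (BZ),*

$$b_3(\mathbf k)-b_3(0)=(1+o(1))\,\tau\epsilon(\mathbf k),\qquad \epsilon=\frac{8(s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2)}{|s|^2}.$$

*In particular $\Delta=(6+o(1))\tau$. The fraction of the BZ on which $|b_3-b_{\rm co}|\le E$ is at most $CE/\tau$.*

The proof is given in **Methods**.

## 3 Two-dimensional hexagon solitons: main results

The first result concerns $\ker D$, which is also the flat band of the discrete kagome lattice.

**Theorem 1.** *Every $u\in\ker D$ satisfies*

$$\sum_j|u_j|^4\le\frac16\Big(\sum_j|u_j|^2\Big)^2.$$

*Equality holds exactly for multiples of hexagon states. Normalized maximizing sequences converge to $h/\sqrt6$ up to phases and translations.*

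We call the joint limit $d\to\infty$, $\Delta/\delta\to0$, $\delta/t\to0$ the *flat-band regime*. Assertions in this regime hold whenever $1/d$, $\Delta/\delta$ and $\delta/t$ are small enough. The range of detunings is wide, since $t/\Delta$ is of order $e^{2\kappa d}$.

**Theorem 2.** *In the flat-band regime, for either sign of $\sigma$:*

*(a) Among all solitons with detuning $\delta$, exactly one has least power, up to a phase and a lattice translation. It can be taken real, and*

$$\psi_*=\sqrt{\delta/\chi_0}\,\Big(\sum_jh_j\phi_j+o(1)\Big)\ \text{ in }H^2,\qquad P(\psi_*)=(6+o(1))\frac{\delta}{\chi_0}.$$

*(b) Every family with $P=O(\delta)$ satisfies $P\chi_s/\delta\to1$.*

*(c) If $\mu>\sqrt3$, the linearization of (1) at $\psi_*$ has purely imaginary spectrum.*

The next result covers the whole gap, including detunings much smaller than the band width.

**Theorem 3.** *Let $P_{\rm th}$ be the infimum of $P$ over all solitons in the gap. For large $d$,*

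$$c\Delta\le P_{\rm th}\le C\Delta.$$

*Hence $P_{\rm th}$ is of exact order $d^{-1/2}e^{-3\kappa d}$.*

Finally, consider the normalized Wannier functions $|\mathrm{BZ}|^{-1}\int e^{i\theta(\mathbf k)}\varphi_{3\mathbf k}\,d\mathbf k$, where $\varphi_{3\mathbf k}$ are the flat-band Bloch modes and $\theta$ is any measurable phase. Let $d_W(\psi)$ be the $L^2$ distance from $\psi/\sqrt P$ to this set.

**Theorem 4.** *In the flat-band regime, $\liminf d_W(\psi_*)\ge\sqrt7/12>0.22$. More generally, suppose that a family of solitons satisfies $\sqrt{\chi_0/\delta}\,\psi=\sum u_j\phi_j+o(1)$ in $L^2$ for a fixed $u\in\ell^2$. Then $\liminf d_W(\psi)>0$.*

## 4 Flat-band solitons: derivation of the results

### 4.1 The largest form factor

We first compute the circulant matrix $G_{i-j}=h_ih_j\Pi_{ij}$ on the six sites of a hexagon. Symmetry and $\operatorname{tr}\Pi(\mathbf k)=1$ give $G_0=1/3$, and $D\Pi=0$ gives $G_1=1/6$.

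At fixed $x=\cos k_1$ we have $|s|^2=2-x^2-x\cos(k_2-k_3)$, so $|s|^{-2}$ has mean $[(1-x^2)(4-x^2)]^{-1/2}$. With $\varrho=\sqrt3/\pi$, this yields

$$G_3=-\Big\langle\frac{s_1^2\cos2k_1}{|s|^2}\Big\rangle_{\rm BZ}=\frac1\pi\int_{-1}^1\frac{1-2x^2}{\sqrt{4-x^2}}\,dx=2\varrho-1.$$

Then $\Pi h=h$ gives $G_2=\frac23-\varrho$. (These numbers are equivalent to known lattice resistances [10].) The eigenvalue of $G$ on constants is $1$. On the ring harmonics $\pm1,\pm2,3$ the eigenvalues are

$$\lambda_1=\tfrac56-\varrho,\qquad\lambda_2=3\varrho-\tfrac32,\qquad\lambda_3=\tfrac73-4\varrho.$$

The same harmonics underlie the criterion of [3], which for the Kerr nonlinearity reads $3\lambda_1<1$.

For $u\in\ker D$, put $a_j=h_ju_j$ on the ring. Write $a=m+\tilde a$, where $m$ is the mean, and let $x_1,x_2,x_3$ be the norms of the three harmonic components of $\tilde a$. The Cauchy–Schwarz inequality gives $\|u\|^2\ge\langle a,G^{-1}a\rangle$. Hence

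$$\|u\|^2\ge6|m|^2+3.54\,x_1^2+6.49\,x_2^2+7.8\,x_3^2.\tag{4}$$

**Lemma.** *A real solution of $u=\Pi(u^3)$ with $0<\|u\|^2\le6$ is a hexagon state.*

*Proof.* For every hexagon state, $\langle h,u^3\rangle=\langle h,u\rangle$. We distinguish two cases.

*Case 1: some $h$ has $\langle h,u\rangle=6m\ge3$.* The identity $\sum a_j^3=\sum a_j$ and (4) give

$$\sum\tilde a_j^3=m(6-6m^2-3\|\tilde a\|^2)\ge0.27x_1^2+1.745x_2^2+2.4x_3^2.\tag{5}$$

In the Fourier expansion of the left side, only the triples $(1,1,-2)$, $(2,2,2)$, $(1,2,3)$ and their negatives contribute. Therefore

$$\sum\tilde a_j^3\le\frac{\sqrt3}2x_1^2x_2+\frac{x_2^3}{2\sqrt3}+\sqrt6\,x_1x_2x_3\le0.27x_1^2+2.4x_3^2+x_2^2(1.32x_1^2+0.29x_2).\tag{6}$$

By (4), $3.54x_1^2+6.49x_2^2\le4.5$. The last bracket is thus at most $1.68-2.4x_2^2+0.29x_2<1.7$, and comparison with (5) forces $x_2=0$. The first inequality in (6), together with (5), now forces $\tilde a=0$ and $m=1$. Since $\|u\|^2\le6$, we get $u=h$.

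*Case 2: $|\langle h,u\rangle|<3$ for all $h$.* We derive a contradiction. Since $\sum u_j^4=\sum u_j^2$, we may assume that $A=\max|u_j|=u_o\ge1$ at some site $o$. Let $h,h'$ be the two hexagon states equal to $1$ at $o$, and let $e_o$ be the unit vector at $o$. The vectors

$$g_1=3\Pi e_o,\qquad g_2=h+h'-2g_1,\qquad g_3=h-h'$$

are orthogonal, with squared norms $3,2,10$. Write

$$u=Ag_1-\zeta g_2+v,\qquad v=\tfrac{x}{10}g_3+r,\qquad r\perp g_1,g_2,g_3.$$

Then $\langle h+h',u\rangle=6A-2\zeta$ and $\langle h-h',u\rangle=x$. Our assumptions give

$$3A^2+2\zeta^2+\tfrac{x^2}{10}+\|r\|^2\le6,\qquad |x|\le2\zeta-6(A-1).\tag{7}$$

Besides $o$, the two rings contain four *near* sites, adjacent to $o$, and six *far* sites. Multiply all values on the rings by the signs of $h$ and $h'$. By the values of $G$, the vector $Ag_1-\zeta g_2$ equals $A/2$ on the near sites. On the far sites of either ring it equals

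$$\tfrac13(A-\zeta)(1,1,1)+\vartheta(A+2\zeta)(1,-2,1),\qquad \vartheta=\tfrac53-3\varrho,\quad 36\vartheta^2<0.006.$$

Since $v_o=0$ and $Dv=0$, the near values of $v$ form two opposite pairs. Since $v\perp h+h'$, its far values sum to zero. Using $(y+y')^2\le3y^2+\frac32y'^2$, we obtain

$$\sum_{\rm near}u^3=\tfrac12A^3+\tfrac32A\sum_{\rm near}v^2,\qquad \sum_{\rm far}u^2\le\tfrac23(A-\zeta)^2+0.006(A+2\zeta)^2+\tfrac32\sum_{\rm far}v^2.$$

Now use $\langle h+h',u\rangle=\langle h+h',u^3\rangle$, with $u^3\le Au^2$ on the far sites. This gives

$$6-\frac{2\zeta}A\le\tfrac52A^2+\tfrac23(A-\zeta)^2+0.006(A+2\zeta)^2+\tfrac32\sum_{\rm near,\,far}v^2.\tag{8}$$

Because $r\perp h,h'$, inequality (4) bounds $\sum r^2$ over each ring by $\|r\|^2/3.54$. By (7), the last term of (8) is therefore at most

$$0.15x^2+0.85\|r\|^2\le5.1-2.55A^2-1.7\zeta^2+0.065x^2\le5.1-2.55A^2-1.44\zeta^2.$$

Consequently,

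$$0\ge0.9-0.63A^2+1.3A\zeta-2\zeta/A+0.74\zeta^2.$$

Put $y=A-1$. By (7), $0\le y\le\zeta/3$ and $A\le\sqrt2$, so $2/A\le2-1.4y$. Thus

$$0\ge0.27-1.26y-0.63y^2-0.7\zeta+2.7y\zeta+0.74\zeta^2.$$

The right side is concave in $y$. At $y=0$ and $y=\zeta/3$ it equals, respectively,

$$0.27-0.7\zeta+0.74\zeta^2\qquad\text{and}\qquad0.27-1.12\zeta+1.57\zeta^2.$$

Both quadratics have negative discriminant, so both are positive. This is the required contradiction. ∎

*Proof of Theorem 1.* Let $\chi_*\ge1/6$ be the supremum of $\|u\|_4^4$ over real unit vectors of $\ker D$. The complex supremum is the same, because

$$\|u\|_4^2\le\|\operatorname{Re}u\|_4^2+\|\operatorname{Im}u\|_4^2.\tag{9}$$

A normalized maximizing sequence has $\|u\|_\infty^2\ge\chi_*-o(1)$. After translations, a subsequence therefore has a weak limit of squared norm $q>0$. The Brezis–Lieb lemma [11] gives $\chi_*\le\chi_*(q^2+(1-q)^2)$. So $q=1$, and the convergence is strong.

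A real maximizer, rescaled to $\|u\|^2=1/\chi_*\le6$, solves $u=\Pi(u^3)$. By the Lemma it is a hexagon state, and $\chi_*=1/6$. For a complex maximizer, equality in (9) makes the real and imaginary parts multiples of the same hexagon state. ∎

### 4.2 Power as a function of detuning

We prove Theorem 2(a,b) by a Lyapunov–Schmidt reduction; compare [12] for an isolated band. Put $\Theta=\delta U^*(L+\delta)^{-1}U$, so that $\|\Theta\|\le1$ in the flat-band regime.

Fix $\mathbf k\ne0$. The flat-band eigenvalue of $L$ is $o(\delta)$. By Proposition 1(ii), its eigenprojector tends to $\Pi(\mathbf k)$, and the other four eigenvalues have modulus of order $t$. So $\Theta(\mathbf k)\to\Pi(\mathbf k)$, and dominated convergence gives

$$\Theta\to\Pi\ \text{ strongly on }\ell^2,\qquad\|\Theta-\Pi\|_{\ell^1\to\ell^2}\to0.\tag{10}$$

The band touching prevents convergence in the $\ell^2$ operator norm. But (10) suffices, because the cubic term maps $\ell^2$ into $\ell^1$.

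Write $\psi=\sqrt{\delta/\chi_0}\,f$ and $f=Uu+f'$, with $f'$ orthogonal to the first five bands. Equation (3) becomes

$$f=\chi_0^{-1}\delta(L+\delta)^{-1}(|f|^2f).\tag{11}$$

On the remaining bands, $(L+\delta)^{-1}:L^2\to H^2$ is uniformly bounded, and $H^2$ is an algebra. On any fixed ball, the contraction principle therefore determines $f'=f'(u)$, of size $O(\delta)$ in $C^1$.

By Proposition 1(i), $U$ is within $o(1)$ of the map built from truncations of the $\phi_j$ with disjoint supports. Hence $U^*(|Uu|^2Uu)=\chi_0|u|^2u+o(1)$ as a cubic map on $\ell^2$. By (10), equation (11) reduces to

$$u-\Pi(|u|^2u)=\mathcal N(u),\qquad \mathcal N\to0\ \text{ in }C^1\text{ on bounded sets}.\tag{12}$$

This equation respects phase rotations, conjugation and the lattice symmetries.

*Existence.* The left side of (12) vanishes at $h$. Its derivative there is $1-3\Pi h^2$ on real parts and $1-\Pi h^2$ on imaginary parts. The nonzero eigenvalues of the finite-rank operator $\Pi h^2$ are those of $G$, and none equals $1/3$. So the first operator is invertible, and the kernel of the second is spanned by $h$. The inverse function theorem gives a real solution $u_*\to h$, which defines $\psi_*$. The derivative is also bounded below on $\{\operatorname{Im}\langle h,u\rangle=0\}$. Hence $u_*$ is the only solution in a fixed neighborhood of $h$, up to phase.

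*Arbitrary solitons with $P=O(\delta)$.* Here $\|f\|_2$ is bounded. Equation (3) and the inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2}$ give

$$\|f\|_{H^2}\le C\|f\|_2+C\delta\|f\|_2^2\|f\|_{H^2}.$$

Thus $\|f\|_{H^2}\le C\|f\|_2$, and (12) applies. Equation (11) also gives $\|f\|_2\le C\|f\|_2^3$, so $\|u\|\ge c$. From (12),

$$u=\Pi u+o(1),\qquad\|u\|^2=\|u\|_4^4+o(1).\tag{13}$$

Therefore $P\chi_s/\delta=\|u\|_4^4/\|u\|^2+o(1)\to1$, which is (b).

If $P\le P(\psi_*)$, then $\|u\|^2\le6+o(1)$. By (13), the normalized vectors $\Pi u$ form a maximizing sequence for Theorem 1, and $\|u\|^2\to6$. So $u\to h$ up to phases and translations, and local uniqueness identifies $\psi$ with $\psi_*$. This proves (a). ∎

### 4.3 Excitation threshold

The upper bound in Theorem 3 follows from Theorem 2(a), with $\delta$ a large fixed multiple of $\Delta$.

For the lower bound, let $Q_E$ be the spectral projector of $L$ on $[0,E]$. We claim that

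$$\|Q_Ef\|_\infty^2\le C(E/\tau)\|f\|_2^2\qquad(E>0).\tag{14}$$

For $E\le\tau$, at most three bands contribute, and only where $|b_3-b_{\rm co}|\le E$. Their cell-normalized Bloch modes are uniformly bounded by local elliptic estimates. So (14) follows from Proposition 1(iii).

For $E\ge\tau$, use the heat kernel bound $e^{-xH}(\mathbf r,\mathbf r)\le e^{Cx}/(2\pi x)$ with $x=1/(1+E)$. It bounds the left side of (14) by $C(1+E)\|f\|_2^2$, which suffices.

We now apply Rumin's argument [13]. For $f$ in the subspace where $L\ge0$,

$$\langle f,Lf\rangle=\int_0^\infty\|f-Q_Ef\|_2^2\,dE\ge\int d\mathbf r\int_0^\infty\Big(|f|-\sqrt{CE/\tau}\,\|f\|_2\Big)_+^2dE=\frac{\tau\|f\|_4^4}{6C\|f\|_2^2}.\tag{15}$$

Let $\psi$ be any soliton in the gap, and let $\psi_+$ be its component in this subspace. Put $q=\langle\psi_+,(L+\delta)\psi_+\rangle$. Since $L+\delta<0$ on the complementary subspace, (3) gives

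$$0<\|\psi\|_4^4\le q=\langle\psi_+,|\psi|^2\psi\rangle\le\|\psi_+\|_4\|\psi\|_4^3.$$

Hence $\|\psi\|_4\le\|\psi_+\|_4$, and (15) yields $q\le\|\psi_+\|_4^4\le6CPq/\tau$. So $P\ge\tau/(6C)$, which completes the proof of Theorem 3. ∎

### 4.4 Stability

Put $\mathcal L=L+\delta$ and $L_\pm=\mathcal L-(2\pm1)\psi_*^2$. Multiplication by $\psi_*^2$ is relatively compact and has norm $O(\delta)$. So any spectral point $\Lambda$ of the linearization with $\operatorname{Re}\Lambda\ne0$ is an eigenvalue:

$$\sigma L_-\eta=\Lambda\xi,\qquad\sigma L_+\xi=-\Lambda\eta.$$

Suppose that one exists. In the identity

$$\langle\xi,L_+\xi\rangle+\langle\eta,L_-\eta\rangle=2i\sigma\Lambda\operatorname{Im}\langle\eta,\xi\rangle\tag{16}$$

the left side is real, so both sides vanish.

The vectors $y_\pm=\xi\pm i\eta$ therefore have equal norms, and $\|(\sigma\mathcal L\mp i\Lambda)y_\pm\|\le C\delta\|y_\pm\|$. Both numbers $\pm i\Lambda$ thus lie within $O(\delta)$ of the spectrum of $\mathcal L$. For $\mu>\sqrt3$ we have $W<\mu$. By Proposition 1, the moduli of the negative spectral values are then at distance at least $ct$ from zero and from the positive spectral values. It follows that $\Lambda=O(\delta)$.

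Since $L_-\psi_*=0$, we have $\xi\perp\psi_*$. Write $\eta=\eta'+a\psi_*$ with $\eta'\perp\psi_*$. Pairing the second equation with $\psi_*$ and using $L_+\psi_*=-2\psi_*^3$ gives $|\Lambda a|\,\|\psi_*\|\le C\delta\|\xi\|$. We may therefore normalize $\|\xi\|^2+\|\eta'\|^2=1$, and then $\|\mathcal Lf\|=O(\delta)$ for both $f=\xi$ and $f=\eta'$.

For such $f$, the negative spectrum contributes $O(\delta^2/t)$ to $\langle f,\mathcal Lf\rangle$ and $O(\delta^2/t^2)$ to $\|f\|^2$. So

$$\langle f,\mathcal Lf\rangle\ge\delta(\|f\|^2-o(1)).$$

Moreover $f=Uv+O(\delta)$, where $v=\Theta v'$ and $v'$ is bounded. By (10), $\Theta(1-\Pi)e_j\to0$ for each site $j$. Hence $v=\Pi v+o(1)$ on the ring. Also $\langle h,v\rangle\to0$, because $f\perp\psi_*$. Inequality (4) now gives

$$\langle f,\psi_*^2f\rangle=\delta\Big(\sum_{\rm ring}|v_j|^2+o(1)\Big)\le\delta\Big(\frac{\|f\|^2}{3.54}+o(1)\Big).$$

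The left side of (16) is thus at least $\delta(1-3/3.54-o(1))>0$. This contradiction proves Theorem 2(c). ∎

### 4.5 On the Wannier approximation

The flat-band eigenprojector converges to $\Pi(\mathbf k)$ for $\mathbf k\neq0$. So $U^*$ maps all Wannier functions, uniformly in $\theta$, to within $o(1)$ of the closed set

$$\mathcal W=\{v\in\ker D:\ |\hat v(\mathbf k)|=1\text{ a.e.}\}.$$

For the hexagon, $|\hat h|^2/6=1-y$ with $y=\frac13\sum\cos2k_j$. The first three BZ moments of $y$ are $0$, $\frac16$ and $\frac1{18}$. For $v\in\mathcal W$, therefore,

$$\frac{|\langle v,h\rangle|}{\sqrt6}\le\big\langle\sqrt{1-y}\big\rangle_{\rm BZ}\le\Big\langle1-\frac y2-\frac{y^2}8-\frac{y^3}{16}\Big\rangle_{\rm BZ}=\frac{281}{288}.$$

So $\|v-h/\sqrt6\|^2\ge7/144$, which is the first claim of Theorem 4.

The second claim uses the discontinuity of $\Pi(\mathbf k)$ at the touching point, a known feature of singular flat bands [1, 14]. By Section 4.2, the limiting profile satisfies $0\ne u=\Pi n$, where $n=|u|^2u\in\ell^1$.

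Suppose that $u/\|u\|\in\mathcal W$. The function $J(\mathbf k)=s(\mathbf k)\cdot\hat n(\mathbf k)$ is continuous. It is also periodic, since $s_j$ and $\hat n_j$ acquire the same sign under reciprocal translations. Moreover $|J|=\|u\|\,|s|$, so its only zero on the torus is $\mathbf k=0$. A small circle around that point bounds the rest of the torus, so $J$ has winding number zero on it.

On the other hand,

$$J(\mathbf k)+J(-\mathbf k)=s(\mathbf k)\cdot[\hat n(\mathbf k)-\hat n(-\mathbf k)]=o(|s|).$$

On a small circle, $J$ is thus homotopic to its odd part through nonvanishing maps. An odd map has odd winding number, which is a contradiction. Hence $u/\|u\|$ lies outside the closed set $\mathcal W$. ∎

## 5 Multi-soliton and vortex solutions

Equation (12) also produces composite states. Distances in this section are fixed in units of $d$.

**Proposition 2.** *Fix $n$ hexagon states with arbitrary signs and sufficiently distant centers. In the flat-band regime, their sum is the limiting profile of a real soliton with $P=(6n+o(1))\delta/\chi_0$. There are also vortex solitons with $P=(18+o(1))\delta/\chi_0$, whose phase advances by $2\pi/3$ under rotation by $2\pi/3$.*

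*Proof.* The sum $u_0$ solves $u_0=\Pi(u_0^3)$. The real derivative $1-3\Pi u_0^2$ is invertible unless $1/3$ is an eigenvalue of $\Pi$ restricted to the support of $u_0$. By the Riemann–Lebesgue lemma, this matrix tends to $n$ copies of $G$, up to signs, as the hexagons separate. So the inverse function theorem applies.

For the vortex, let $R$ be the rotation by $2\pi/3$ about a hexagon center. Let $S$ be the reflection in the line through that center along $\mathbf a_1$. Take $h$ centered far away on this line, so that $Sh=h$, and put

$$u_0=\sum_{m=0}^2e^{2\pi im/3}R^mh.$$

We solve (12) in the invariant real subspace $\{Ru=e^{-2\pi i/3}u,\ Su=\bar u\}$. On the first ring, elements of this subspace have $S$-even real part and $S$-odd imaginary part. As the rings separate, the derivative restricted to the support tends to $1-3G$ and $1-G$ on these parts. Both are invertible there, because the kernel of $1-G$ is $S$-even. ∎

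## 6 Conclusion

For well-separated waveguides, the least-power flat-band soliton of the continuous superhoneycomb lattice is a hexagon with $P\sim6|\delta b|/\chi_0$. The threshold has the order of the band width, $\Delta\sim6T(3d)$. The factor $\alpha$ of [6] tends to $1$, and the error of the Wannier approximation does not tend to zero.

These results are asymptotic. We have not estimated the required spacing, so they do not test the fit made in [6] at finite parameters. The sharp constant in the threshold, stability for $\mu\le\sqrt3$ and nonlinear stability remain open.

## 7 Methods

We prove Proposition 1 by orthonormalizing projected single-well modes, a standard construction [15, 16]. Here it must be carried to accuracy $o(\tau)$.

**Five-band reduction.** Put $K=-H$ and

$$\ell_{ij}=\max(|\mathbf r_i-\mathbf r_j|,d),\qquad \ell'_{ij}=\min_m(\ell_{im}+\ell_{mj}).$$

Call a quantity indexed by $(i,j)$ a *link* if its norm is at most $Ce^{-0.95\kappa\ell_{ij}}$. Consider sums, over paths from $i$ to $j$, of products of $n\ge2$ links with coefficients at most $C^n$. Since $\sum_je^{-0.05\kappa\ell_{ij}}\to0$, any such series is $O(e^{-0.9\kappa\ell'_{ij}})$.

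Let $\gamma$ be the spectral gap below $b_0$ for one waveguide. Fix a circle around $b_0$, of radius less than $\gamma/2$, on which $\operatorname{Re}\sqrt{2\beta}>0.95\kappa$. For $\beta$ on this circle put

$$v_j=[p_jV(\cdot-\mathbf r_j)]^{1/2},\qquad B_{ij}=v_i(\beta-\tfrac12\nabla^2)^{-1}v_j.$$

The blocks $1-B_{jj}$ have uniformly bounded inverses, because the circle avoids the single-well spectra. The off-diagonal blocks are links, by the decay of the free resolvent. So the circle lies in the resolvent set of $K$, and the Birman–Schwinger identity

$$[v_i(\beta-K)^{-1}v_j]=(1-B)^{-1}-1\tag{17}$$

expands the resolvent in paths of links.

Let $\Phi u=\sum u_j\phi_j$ and $\rho=(K-b_0)\Phi$. The entries of $\Phi^*\Phi-1$ are links. Also $\rho e_j=\sum_iv_iy_{ij}$, with links $y_{ij}=v_i\phi_j$ for $i\ne j$ and $y_{jj}=(1-p/p_j)v_j\phi_j$. In particular $\|\rho\|\to0$.

Let $Q$ be the spectral projector of $K$ outside the circle. Then $Q\Phi=(K-b_0)^{-1}Q\rho=o(1)$ as a map into $H^2$. The IMS localization formula [17], with cutoffs on disks of radius $d/2$, gives

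$$K\le b_0-\gamma+\gamma\Phi\Phi^*+o(1).$$

So the spectrum outside the circle lies below it, and no nonzero vector in the range of $1-Q$ is orthogonal to all $\phi_j$. Thus (i) holds with

$$U=(1-Q)\Phi\,\Gamma^{-1/2},\qquad \Gamma=\Phi^*\Phi-\rho^*(K-b_0)^{-2}Q\rho.$$

The reduced operator is

$$M=U^*(K-b_0)U=\Gamma^{-1/2}\big[\Phi^*\rho-\rho^*(K-b_0)^{-1}Q\rho\big]\Gamma^{-1/2}.$$

Use $(K-b_0)^{-n}Q=\frac1{2\pi i}\oint(\beta-b_0)^{-n}(K-\beta)^{-1}d\beta$ together with (17), and expand $\Gamma^{-1/2}$. Every term contains at least two links, except $\langle v_i\phi_i,y_{ij}\rangle$. Since $p_i-p$ is itself a link,

$$M_{ij}=O(e^{-0.9\kappa\ell'_{ij}})+\begin{cases}T(|\mathbf r_i-\mathbf r_j|),&i\ne j,\\ \sigma\mu t,&i=j\in\mathcal V,\\0,&i=j\in\mathcal E.\end{cases}$$

**Block structure.** The distances between $\mathcal V$ and $\mathcal E$ are $d,\sqrt7d,\dots$ Those within $\mathcal E$ are $\sqrt3d,3d,2\sqrt3d,\dots$ For two sites of $\mathcal E$ at distance $3d$, one has $\ell'_{ij}=2\sqrt3d$. By symmetry, all nearest-neighbor entries of a given type are equal. Since $0.9\sqrt3>1$, $0.9\sqrt7>2$ and $1.8\sqrt3>3$, we get

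$$M=m_0+\begin{pmatrix}\sigma\mu t+X&t_1D+Y\\(t_1D+Y)^*&t_2D^*D+\tau N+Z\end{pmatrix},\tag{18}$$

$$t_1\sim t,\qquad m_0,t_2,X=o(t),\qquad Y=o(\sqrt{t\tau}),\qquad Z=o(\tau).$$

Here $m_0,t_1,t_2$ are scalars, and the bounds hold for the symbols in the strip $|\operatorname{Im}k_j|\le1$. The matrix $N$ is the adjacency matrix of $\mathcal E$ at distance $3d$ minus that at distance $\sqrt3d$. Its symbol has zero diagonal and off-diagonal entries $4s_is_j$, so $s^TNs/|s|^2=\epsilon$. Formula (18) proves (ii).

Symmetry makes $Y(0)$ a multiple of $D(0)$, and $Z(0)$ a combination of $1$ and $D^*D(0)$. Adjusting $m_0,t_1,t_2$, we may assume $Y(0)=Z(0)=0$. Inversion symmetry makes $Z$ even in $\mathbf k$. Cauchy estimates then give, on the BZ,

$$Y=o(\sqrt{t\tau})\,|s|,\qquad Z=o(\tau)\,|s|^2.$$

**Dispersion.** The middle eigenvalue $\lambda$ of $-\sigma(M(\mathbf k)-m_0)$ is $o(t)$. The vertex block of this matrix is $-\mu t+o(t)$. By additivity of inertia, $\lambda$ is the least eigenvalue of

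$$F=-\sigma(t_2D^*D+\tau N+Z)+(t_1D+Y)^*(\mu t+\sigma X+\lambda)^{-1}(t_1D+Y).$$

Testing with $s$ gives $\lambda\le-\sigma\tau\epsilon+o(\tau)|s|^2$. Conversely,

$$F\ge ctD^*D-\sigma\tau N-o(\tau)|s|^2.$$

By (2) and $\|N\|\le C|s|^2$, this gives $\lambda\ge-\sigma\tau\epsilon-[C\tau^2/t+o(\tau)]|s|^2$.

The numbers $|s_j|$ satisfy the triangle inequalities, because $\sum k_j=0$. Heron's formula and the Cauchy–Schwarz inequality therefore give

$$2|s|^2\le\epsilon\le\tfrac83|s|^2=6-\tfrac23\big|1+e^{2ik_1}+e^{-2ik_2}\big|^2.\tag{19}$$

The lower bound turns the error $o(\tau)|s|^2$ into the relative error stated in (iii). The value $\epsilon=6$ is attained exactly at the two inequivalent corners of the BZ. Hence $\Delta\sim6\tau$.

**Band edge.** For $\sigma=-1$, we have $b_{\rm co}=b_3(0)$, and the measure bound in (iii) follows from $\epsilon\ge2|s|^2$.

For $\sigma=1$, (19) shows that the two maxima of $\epsilon$ are nondegenerate. Consider a small complex neighborhood of either one, fixed in the variables $k_j$. With $Y,\tau N,Z$ removed, $M-m_0$ has there the simple eigenvalue $0$, isolated by $ct$, with left and right eigenvector $(0,s)$. Restoring these terms shifts it by $O(\tau)$ at first order, with remainder $O((\|Y\|+\tau)^2/t)=o(\tau)$.

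So $(b_3-b_3(0))/\tau$ is analytic and uniformly bounded there. By Vitali's theorem it converges to $\epsilon$ together with its derivatives. Since $b_3$ is even, it has two equal and uniformly nondegenerate maxima on the scale $\tau$. This gives the measure bound and completes the proof. ∎
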